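# A Genetic Algorithm which learns a binary perceptron with optimal scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Genetic Algorithm (GA) with Boltzmann selection, bit-simulated crossover and mutation is analysed for the problem of finding the $N$ binary weights of a teacher perceptron from training errors alone. Rattray and Shapiro optimized the batch size for the case where every individual is tested on its own new patterns, and the best later results on noisy search correspond to $O(N^2\log N)$ patterns in total. We give a schedule under which the GA identifies the teacher exactly from $O(N^2)$ such patterns, and prove that every algorithm with this feedback needs order $N^2$. When the population instead shares one new batch per generation, the same schedule needs only $O(N)$ patterns, with the same bound on the cost of evaluation. This order is also optimal. The analysis uses no Gaussian or maximum entropy approximation.

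## 1. Introduction

A Genetic Algorithm (GA) can train a network while knowing nothing about a candidate except how many patterns it misclassifies. A finite batch of patterns gives a noisy estimate of the generalization error, so effort has to be divided between larger batches, larger populations and more generations. It is natural to ask how many patterns are needed when this division is made well.

Rattray and Shapiro [1] studied this question for a perceptron with $N$ binary weights, giving each individual an independent batch. They derived approximate equations for the dynamics and showed that, for weak selection, a larger population compensates for the noise. This led to an optimal batch size of order $N$. For the overall scaling they refer to the $O(N\log^2N)$ result of Baum, Boneh and Garrett [2] for a related algorithm. With order $N$ patterns in each evaluation, this amounts to $O(N^2\log^2N)$ patterns. They left more economical uses of patterns for future work.

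Later runtime analysis has concentrated on counting correct bits under additive noise of variance $\sigma^2$ [3–5]. The best bound we know for $\sigma^2\gtrsim N$ is $O(\sigma^2\log N)$ evaluations, obtained by the voting algorithm of Rowe and Aishwaryaprajna [5]. Away from the teacher, a single pattern measures the number of correct weights with variance of order $N^2$, so this corresponds to $O(N^2\log N)$ patterns. Related problems with continuous weights have been treated up to logarithmic factors as ridge bandits [6].

Algorithms which can inspect the patterns need far fewer of them. A training set of size $O(N)$ determines the teacher [7], and message passing on a stored set of this size reaches vanishing generalization error [8]. Among on-line rules, the learning curve of the clipped Hebb rule gives order $N\log N$ patterns for exact learning [9], and a mean-field calculation by Baldassi gives order $N\sqrt{\log N}$ for a rule with hidden synaptic states [10].

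The on-line rule closest to the present work is the Bayesian algorithm of Solla and Winther [11], which reweights a product distribution and projects it back onto its site marginals. Selection on a shared batch, followed by crossover, performs this step in an infinite population. We are not aware of a proof that any of these on-line rules finds every weight from $O(N)$ patterns. Small batches [12] and shared batches [13] have also been advocated for GAs and tested empirically.

Here we determine the optimal scaling for two ways of supplying patterns. With independent batches the GA finds the teacher from $O(N^2)$ patterns, and no algorithm with the same feedback can improve on this order. With one shared batch per generation it needs only $O(N)$ patterns, which is the order required even by a learner with full access to them. Precise statements are given in theorems 1 and 2.

The proof follows a single quantity, the sum over sites of the odds against the correct allele. Selection contracts this quantity, and a suitable mutation rate stops the finite population from inflating it. Alleles may therefore be lost and regained, and no factor of $\log N$ is spent on protecting all sites at once. The cost of halving the odds falls geometrically as the teacher is approached, so the last few weights do not cost a logarithm either.

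## 2. The learning problem

The teacher $t$ and pupil $w$ belong to $\{-1,1\}^N$. We take $N\ge5$ to be odd, so that there are no ties. Patterns $\zeta$ are independent and uniform on $\{-1,1\}^N$, and the pupil makes an error if $\operatorname{sgn}(w\cdot\zeta)\ne\operatorname{sgn}(t\cdot\zeta)$. The training energy $E$ is the number of errors on a batch of $M$ patterns. A *presentation* is the test of one pupil on one pattern. As in [1], computational cost is measured by the number of presentations.

The GA treats the two alleles at each site symmetrically, so in analysing it we set $t_i=1$. Multiplying a pattern by its label gives a vector $\xi$ which is uniform subject to $\sum_j\xi_j>0$. An error then occurs when $w\cdot\xi<0$.

We will often single out a site $i$. Write $\sigma=\xi_i$, and let $\xi'$ and $w'$ be the remaining components. Call the pattern *marginal* if $\sum_{j\ne i}\xi_j=0$. Two facts follow from the definition of $\xi$.

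* A marginal pattern has $\sigma=1$. For any other pattern, $\sigma$ is a fair sign given $\xi'$.
* Relative to the uniform distribution, $\xi'$ has density $2$, $1$ or $0$ when its sum is positive, zero or negative respectively. An even function of $\xi'$ therefore has the same average as it has under the uniform distribution.

Let $\epsilon_d$ be the error probability of a pupil with $d$ wrong weights. Let $\Delta_d$ be the probability that a uniform pattern on $N-1$ sites is orthogonal to both of two given strings at Hamming distance $d$. The field $h=w'\cdot\xi'$ is even, so

$$
\mathbf 1\{h-\sigma<0\}-\mathbf 1\{h+\sigma<0\}=\sigma\,\mathbf 1\{h=0\}.\tag{1}
$$

Only marginal patterns contribute to the average of the right-hand side, which gives

$$
\epsilon_{d+1}-\epsilon_d=\Delta_d .\tag{2}
$$

Appendix A shows that $\Delta_d=0$ for odd $d$, and that

$$
\frac1{2\sqrt{(d+1)(N-d)}}\le\Delta_d\le\frac1{\sqrt{(d+1)(N-d)}}\quad(d\text{ even}),\qquad
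\epsilon_d\le\sqrt{\frac{2d}N}\quad(\text{all }d).\tag{3}
$$

The exact generalization error is thus a staircase in which every second step is flat. The flat steps are invisible in the usual arccosine formula, but they have to be dealt with in order to reach the teacher.

## 3. Describing the Genetic Algorithm

### 3.1. The operators

In each generation, offspring are produced independently and tested on $M$ patterns. An offspring survives with probability $e^{-\beta E}$, and production continues until there are $P$ survivors. This is Boltzmann selection in acceptance form. The roulette-wheel form modelled in [1] is treated in appendix B.

The offspring of the first generation are uniformly random. Later offspring are formed by bit-simulated crossover [14], in which each weight is copied from an independently and uniformly chosen survivor of the preceding generation. Each weight is then flipped with probability $p_{\rm m}$. At the end of the run the GA outputs the majority allele of the survivors at each site.

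With *independent batches*, every offspring receives $M$ new patterns. With *shared batches*, $M$ new patterns are drawn for each generation, shown to all its offspring and then discarded. In both cases the GA sees only the energies.

### 3.2. The diversity and the odds

The weights of an offspring are independent given the history of the run. Let $x_i$ be the probability that weight $i$ is correct, and define

$$
v=\sum_i x_i(1-x_i),\qquad V_i=\frac{1-x_i}{x_i},\qquad \Phi=\sum_iV_i .\tag{4}
$$

The diversity $v$ equals $N(1-q)/4$, where $q$ is the mean correlation between offspring, and the GA can compute it without knowing the teacher. The total odds $\Phi$ are not observable. If $\Phi<1$, then every $x_i>1/2$ and the majority string is the teacher. By the Cauchy–Schwarz inequality, the mean number of wrong weights satisfies

$$
v\le\sum_i(1-x_i)\le\sqrt{v\Phi},\qquad\text{and hence}\qquad v\le\Phi .\tag{5}
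$$

### 3.3. The schedule

The GA keeps a number $H$, intended as an upper bound on $\Phi$. Initially $\Phi=N$ and we set $H=4N$. At the start of a generation let $\bar v=\max(1,v)$. The run ends if $H<\bar v$. Otherwise, with $\theta_0=2^{-40}$, put

$$
L=\sqrt{\bar vH},\qquad \theta=\theta_0\Big(\frac H{4N}\Big)^{1/8},\qquad
r=\begin{cases}1&v\ge1\\ \max(\theta,1/H)&v<1.\end{cases}\tag{6}
$$

The batch size, selection strength, population size and mutation rate are

$$
M=\Big\lceil\frac1r\sqrt{\frac N{\bar v}}\Big\rceil,\qquad
b\equiv1-e^{-\beta}=\frac r{32}\sqrt{\frac{\bar v}L},\qquad
P=\Big\lfloor\frac N\theta\Big\rfloor-2,\qquad p_{\rm m}=\frac1{P+2}.\tag{7}
$$

After the generation, $H$ is replaced by

$$
H'=(1-s)H,\qquad s=\frac r{1024\,L}.\tag{8}
$$

While $v\ge1$ the batch size is simply $\lceil2/\sqrt{1-q}\,\rceil$. It starts at two patterns and grows as the population becomes correlated. The factor $r$ protects a nearly uniform population against the flat steps of $\epsilon_d$.

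These definitions give $1\le\bar v\le L\le H$ and $\theta\le r\le1$, together with

$$
b\le\frac1{32},\qquad b(M-1)\le\frac1{32}\sqrt{\frac NL}\le bM .\tag{9}
$$

Since $\theta$ decreases during the run, the preceding mutation step ensures that $\theta/N\le x_i\le1-\theta/N$. This also holds in the first generation.

We call a generation *regular* if $\Phi\le H$ at its start. By (5), its offspring have at most $L$ wrong weights on average. Sections 4 to 6 concern one regular generation and one site $i$. Angled brackets there denote averages conditional on the preceding history.

## 4. The population after crossover and mutation

Let $D$ be the number of wrong weights in $w'$, so that $\langle D\rangle\le L$. Let $D'$ be the Hamming distance between two independent copies of $w'$. The progress made under selection will depend on $D$, and the noise from a shared batch on $D'$.

### 4.1. Distance from the teacher

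Write $W_j=2x_j-1$. All products and sums over sites in this subsection exclude site $i$. The probability that $D$ is even is $p_{\rm e}=(1+\prod_jW_j)/2$, and it can be bounded in three ways.

* We have $|W_j|=\sqrt{1-4x_j(1-x_j)}\le e^{-2x_j(1-x_j)}$. If $v\ge1$, then $\sum_jx_j(1-x_j)\ge3/4$, and so $p_{\rm e}\ge(1-e^{-3/2})/2>1/4$.
* Since $|W_j|\le1-2\theta/N$, we always have $p_{\rm e}\ge(1-e^{-\theta})/2\ge\theta/4$.
* If no $W_j$ is negative, then $p_{\rm e}\ge1/2$. If some $W_j$ is negative, then $p_{\rm e}\ge(1-|W_j|)/2=x_j\ge1/(1+\Phi)$. In either case $p_{\rm e}\ge1/(2H)$.

Together these show that

$$
p_{\rm e}\ge r/4 .\tag{10}
$$

Conditioning on even $D$ changes its mean by at most one. To see this, use $(-1)^D=\prod_jw_j$ and independence to obtain

$$
\big|\operatorname{Cov}\big(D,(-1)^D\big)\big|
=\Big|\sum_j\frac{1-W_j^2}2\prod_{k\ne j}W_k\Big|
\le\sum_j(1-|W_j|)\prod_{k\ne j}|W_k|
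\le1-\prod_j|W_j|\le2p_{\rm e}.
$$

The second inequality compares the probabilities that exactly one, and that at least one, of a set of independent events occurs. It follows that

$$
\langle D+1\mid D\text{ even}\rangle=\langle D\rangle+1+\frac{\operatorname{Cov}(D,(-1)^D)}{2p_{\rm e}}\le L+2\le3L .\tag{11}
$$

The quantity needed for selection is

$$
\Gamma=\big\langle\Delta_D\,(1-b\epsilon_{D+1})^{M-1}\big\rangle .
$$

For even $D$ we have $\Delta_D\ge1/(2\sqrt{N(D+1)})$. Bernoulli's inequality, with (3) and (9), gives

$$
(1-b\epsilon_{D+1})^{M-1}\ge1-\frac1{32}\sqrt{\frac{2(D+1)}L}.
$$

Applying Jensen's inequality to $(D+1)^{-1/2}$ conditional on even $D$, and using (10) and (11), we find

$$
\Gamma\ge\frac{p_{\rm e}}{2\sqrt{NL}}\Big(\frac1{\sqrt3}-\frac{\sqrt2}{32}\Big)\ge\frac r{16\sqrt{NL}} .\tag{12}
$$

### 4.2. Distance between offspring

If $X$ is a sum of independent Bernoulli variables, then

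$$
\Big\langle\frac1{X+1}\Big\rangle=\int_0^1\langle z^X\rangle\,dz\le\int_0^1e^{-(1-z)\langle X\rangle}dz\le\min\Big(1,\frac1{\langle X\rangle}\Big).
$$

Both $D'$ and $N-1-D'$ are such sums. The first has mean at least $2v-1/2$, so $\langle1/(D'+1)\rangle\le1/\bar v$. The second has mean at least $(N-1)/2\ge2N/5$. From (3) and the Cauchy–Schwarz inequality,

$$
\langle\Delta_{D'}\rangle\le\sqrt{\frac5{2N\bar v}} .\tag{13}
$$

## 5. The odds after selection

Let $Z_+$ and $Z_-$ be the survival probabilities of an offspring with $w_i=1$ and $w_i=-1$ respectively, and let $Z$ be the overall survival probability. For a shared batch these are conditional on the batch, and are therefore random. The odds against a survivor carrying the correct allele are $\rho V_i$, where $\rho=Z_-/Z_+$. We will show for both kinds of batch that

$$
\langle\rho\rangle\le1-s .\tag{14}
$$

### 5.1. The mean Boltzmann weight

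Consider any fixed distribution of pupils with mean error probability $\bar\epsilon$, and $K$ independent patterns. Let $m_\nu\in[0,1]$ be the fraction of pupils which misclassify pattern $\nu$, and let $Y$ be their mean Boltzmann weight on the $K$ patterns. Jensen's inequality gives $Y\ge\exp(-\beta\sum_\nu m_\nu)$. The $m_\nu$ are independent with mean $\bar\epsilon$, and $e^{k\beta m_\nu}\le1+(e^{k\beta}-1)m_\nu$ by convexity. For $k>0$ we therefore have

$$
\langle Y^{-k}\rangle\le\exp\big[(e^{k\beta}-1)K\bar\epsilon\,\big].\tag{15}
$$

For the offspring, (3) and concavity give $\bar\epsilon\le\sqrt{2L/N}$. Hence $bM\bar\epsilon\le(1+\sqrt2)/32$ by (9). Since $e^{k\beta}=(1-b)^{-k}$ and $b\le1/32$, a shared batch has

$$
\langle Z^{-1}\rangle\le2,\qquad\langle Z^{-k}\rangle\le C_k ,\tag{16}
$$

where $C_k$ depends only on $k$. With independent batches, $Z$ is the batch average of its shared value, so (16) remains true by convexity.

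### 5.2. Independent batches

Here $Z_+=\langle(1-b\epsilon_D)^M\rangle$ and $Z_-=\langle(1-b\epsilon_{D+1})^M\rangle$. The inequality $y^M-z^M\ge M(y-z)z^{M-1}$ for $y\ge z\ge0$, together with (2), gives $Z_+-Z_-\ge bM\Gamma$. Since $Z_+\le1$, equations (9) and (12) yield

$$
1-\rho\ge bM\Gamma\ge\frac r{512\,L}=2s .
$$

### 5.3. Shared batches

A shared batch pushes all offspring in the same random direction, and a larger population does not remove this noise. We must therefore average the ratio $Z_-/Z_+$ itself.

Let $h_\mu$ and $\sigma_\mu$ be the values of $h$ and $\sigma$ for pattern $\mu$, and put

$$
f_\mu^\pm=1-b\,\mathbf 1\{h_\mu\pm\sigma_\mu<0\}.
$$

Then $Z_\pm=\langle\prod_\mu f_\mu^\pm\rangle_w$, where $\langle\cdot\rangle_w$ averages over $w'$ with the batch fixed. By (1), $f^+_\mu-f^-_\mu=b\sigma_\mu\mathbf 1\{h_\mu=0\}$. Changing one factor of the product at a time gives

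$$
1-\rho=b\sum_{\mu=1}^M\frac{\sigma_\mu G_\mu}{Z_+},\qquad
G_\mu=\Big\langle\mathbf 1\{h_\mu=0\}\prod_{\nu<\mu}f_\nu^-\prod_{\nu>\mu}f_\nu^+\Big\rangle_w .\tag{17}
$$

Note that $G_\mu$ does not involve $\sigma_\mu$. Also $0\le G_\mu\le\tau_\mu$, where $\tau_\mu=\langle\mathbf 1\{h_\mu=0\}\rangle_w$. We split the average of $\sigma_\mu G_\mu/Z_+$ according to whether pattern $\mu$ is marginal.

*Marginal term.* Here $\sigma_\mu=1$ and $Z_+\le1$, so the term is at least $G_\mu$. The patterns can be averaged independently at fixed $w'$, which gives

$$
\big\langle\mathbf 1\{\mu\text{ marginal}\}\,G_\mu\big\rangle
=\big\langle\Delta_D(1-b\epsilon_{D+1})^{\mu-1}(1-b\epsilon_D)^{M-\mu}\big\rangle\ge\Gamma .\tag{18}
$$

*Fluctuation term.* Suppose that pattern $\mu$ is not marginal, and fix all of the batch except the fair sign $\sigma_\mu$. Let $Z^\uparrow$ and $Z^\downarrow$ be the values of $Z_+$ for $\sigma_\mu=1$ and $\sigma_\mu=-1$. They satisfy

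$$
0\le Z^\uparrow-Z^\downarrow\le b\tau_\mu,\qquad Z^\downarrow\ge(1-b)Y_\mu,\qquad Y_\mu=\Big\langle\prod_{\nu\ne\mu}f_\nu^+\Big\rangle_w .
$$

The average over $\sigma_\mu$ is therefore

$$
\frac{G_\mu}2\Big(\frac1{Z^\uparrow}-\frac1{Z^\downarrow}\Big)\ge-\frac{b\,\tau_\mu^2}{2(1-b)^2Y_\mu^2}.\tag{19}
$$

The right-hand side is never positive, so averaging it over all batches, including those where $\mu$ is marginal, still gives a lower bound. The variables $\tau_\mu$ and $Y_\mu$ involve different patterns and are independent.

Now $\tau_\mu^2$ is the probability that two independent copies of $w'$ are both orthogonal to the part $\xi'$ of pattern $\mu$. This is an even function of $\xi'$, so $\langle\tau_\mu^2\rangle=\langle\Delta_{D'}\rangle$.

For $Y_\mu$ we use (15) with $K=M-1$, $\bar\epsilon=\langle\epsilon_D\rangle\le\sqrt{2L/N}$ and $e^{2\beta}-1\le3b$. With (9) this gives $\langle Y_\mu^{-2}\rangle\le e^{3\sqrt2/32}$. By (13), the fluctuation term is at least

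$$
-\frac12\Big(\frac{32}{31}\Big)^2e^{3\sqrt2/32}\sqrt{\frac52}\;\frac b{\sqrt{N\bar v}}\;\ge\;-\frac b{\sqrt{N\bar v}}=-\frac r{32\sqrt{NL}} .\tag{20}
$$

The selection strength in (7) was chosen to make this half of the bound (12). Adding (18) and (20), summing over $\mu$ and using (9),

$$
1-\langle\rho\rangle\ge bM\,\frac r{32\sqrt{NL}}\ge\frac r{1024\,L}=s .
$$

This completes the proof of (14).

## 6. Finite population effects

The survivors are independent and identically distributed, conditional on the batch if it is shared. The number $n_i$ of them with the correct allele at site $i$ is binomial with parameters $P$ and $\tilde x=1/(1+\rho V_i)$. After crossover and mutation,

$$
x_i'=p_{\rm m}+(1-2p_{\rm m})\frac{n_i}P=\frac{n_i+1}{P+2}.
$$

This is Laplace's rule of succession, whose equivalence to mutation is known [15]. It suits the odds because the binomial distribution satisfies

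$$
\Big\langle\frac1{n_i+1}\,\Big|\,\tilde x\Big\rangle=\frac{1-(1-\tilde x)^{P+1}}{(P+1)\tilde x}\le\frac1{(P+1)\tilde x}.
$$

As $1+V_i'=1/x_i'$, we obtain

$$
\langle1+V_i'\rangle\le\frac{1+\langle\rho\rangle V_i}{1-p_{\rm m}} .\tag{21}
$$

This bound includes the event that no survivor carries the correct allele. Sum it over sites, and use (14), $\Phi\le4N$ and $P+1\ge5N/(6\theta)$. The effect of a complete regular generation is then

$$
\langle\Phi'\rangle\le(1-s)\Phi+\frac{N+\Phi}{P+1}\le(1-s)\Phi+6\theta .\tag{22}
$$

## 7. Iterating the dynamics

Equation (22) is a multiplicative drift condition [16] with a source term. Label the generations by $g$. For $0<\gamma\le1$ we have $(1-s)^\gamma\le1-\gamma s$, so that $H_g^\gamma-H_{g+1}^\gamma\ge\gamma s_gH_g^\gamma$. Along every trajectory, therefore,

$$
\sum_gs_g\Big(\frac{H_g}{4N}\Big)^\gamma\le\frac1\gamma .\tag{23}
$$

### 7.1. Total batch size

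The quantity which is rounded up to give $M$ is at least one. Using $r\ge\theta$, we find

$$
\frac Ms\le\frac{2048\sqrt{NH}}{r^2}\le\frac{2^{12}N}{\theta_0^2}\Big(\frac H{4N}\Big)^{1/4},\qquad
\frac{PM}s\le\frac{2^{12}N^2}{\theta_0^3}\Big(\frac H{4N}\Big)^{1/8}.
$$

It follows from (23) that

$$
\sum_gM_g\le c_1N,\qquad\sum_gP_gM_g\le c_2N^2,\tag{24}
$$

with $c_1=2^{14}\theta_0^{-2}$ and $c_2=2^{15}\theta_0^{-3}$. These bounds hold whether or not the generations are regular. In particular, a run lasts at most $c_1N$ generations.

### 7.2. Probability of success

In every generation,

$$
sH=2^{-10}\,r\sqrt{H/\bar v}\ge2^{-10}\sqrt\theta .
$$

For $v\ge1$ this holds because $r=1$ and $H\ge\bar v$. For $v<1$ it holds because $r\ge\sqrt{\theta/H}$. Dividing (22) by $H'=(1-s)H$ therefore gives

$$
\Big\langle\frac{\Phi'}{H'}\Big\rangle\le\frac\Phi H+\frac{8\theta}H\le\frac\Phi H+2^{13}s\sqrt\theta .\tag{25}
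$$

By (23) with $\gamma=1/16$, the last terms sum to at most $2^{17}\sqrt{\theta_0}=1/8$ along any trajectory.

Follow the run until it ends or until $\Phi>H$ for the first time. This is a bounded stopping time, and every generation before it is regular. The initial value of $\Phi/H$ is $1/4$, so by (25) its expected value at the stopping time is at most $3/8$. Markov's inequality shows that, with probability at least $5/8$, the run ends with $\Phi\le H$ having held throughout.

On this event the final state has $v\le\Phi\le H<\max(1,v)$. This forces $\Phi\le H<1$, so the output is the teacher.

### 7.3. Computational cost

The offspring which do not survive must also be counted. A regular generation makes $PM\langle Z^{-1}\rangle\le2PM$ presentations on average, by (16). The expected number made before the stopping time is thus at most $2c_2N^2$. If we abandon any run which is about to exceed $32c_2N^2$ presentations, the probability of success falls by at most $1/16$. We have proved the following.

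**Theorem 1.** *There is an absolute constant $C$ with the following property. For every odd $N\ge5$ and every teacher, the GA of section 3, abandoned as above if necessary, outputs the teacher with probability at least $1/2$. It uses at most $CN$ generations and $CN^2$ presentations. The number of training patterns is at most $CN^2$ with independent batches, and at most $CN$ with shared batches.*

The probability of failure can be made negligible. Test the output on $N$ new patterns, and restart unless it makes no errors. Since $\epsilon_d\ge\epsilon_1\ge1/(2\sqrt N)$ for $d\ge1$, a wrong output passes with probability at most $e^{-\sqrt N/2}$. The expected number of runs is at most two.

The teacher is therefore returned with probability at least $1-2e^{-\sqrt N/2}$. The expected number of patterns is $O(N^2)$ for independent batches and $O(N)$ for shared batches.

## 8. The minimum number of patterns

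Now let the teacher be uniformly distributed, and consider an arbitrary learner. Once $T$ patterns and the learner's random choices are fixed, the labels can lead to at most $2^T$ different outputs. The probability of success is therefore at most $2^{T-N}$. This standard counting bound covers shared batches.

For independent batches, allow the learner to choose any pupil for each presentation, in the light of all earlier answers, and to see each error bit separately. It does not see the patterns, and each pattern is used once. This includes every choice of operators, batch sizes and population sizes. By conditioning on its random choices, we may take the learner to be deterministic. We may also assume that it makes exactly $T\le N^2$ presentations.

We bound the information in the answers, as is done for ridge bandits in [6]. The use of a logarithmic Sobolev inequality for this purpose is a discrete analogue of the bounds on mutual information discussed in [17].

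First modify the problem. Let $a=\lceil N/4\rceil$, and replace $\epsilon_d$ by $\tilde\epsilon_d$, its value at the point of $[a,N-a]$ nearest to $d$. By (2) and (3),

$$
\epsilon_a\ge\frac a2\cdot\frac1{2\sqrt{aN}}\ge\frac18 .
$$

Reversing a pupil reverses its outputs, so $\epsilon_{N-a}=1-\epsilon_a$. Using (3) again,

$$
\frac18\le\tilde\epsilon_d\le\frac78,\qquad|\tilde\epsilon_{d+1}-\tilde\epsilon_d|\le\frac4{\sqrt3\,N}.\tag{26}
$$

Let $\mathcal A$ be the event that one of the $T$ pupils, or the output, has overlap $R=w\cdot t/N$ with $|R|>1/2$. The true and modified answers have the same law until such a string is first proposed. Hence $\mathcal A$ has the same probability in both problems. Success implies $\mathcal A$, so it is enough to bound $\Pr(\mathcal A)$ in the modified problem.

Let $p(y|t)$ be the law of the modified answers $y\in\{0,1\}^T$, and let $t^i$ denote $t$ with weight $i$ flipped. The relative entropy between Bernoulli laws with means $\epsilon$ and $\epsilon'$ is at most $(\epsilon-\epsilon')^2/[\epsilon'(1-\epsilon')]$. By (26), each answer adds at most $49/N^2$ to the relative entropy between $p(\cdot|t)$ and $p(\cdot|t^i)$. The chain rule, and the bound on squared Hellinger distance by relative entropy, give

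$$
\sum_y\Big(\sqrt{p(y|t)}-\sqrt{p(y|t^i)}\Big)^2\le\frac{49\,T}{N^2}.\tag{27}
$$

The logarithmic Sobolev inequality on the hypercube [18] states that, for any real function $\psi$ and uniform $t$,

$$
\langle\psi^2\log\psi^2\rangle_t-\langle\psi^2\rangle_t\log\langle\psi^2\rangle_t\le\frac12\sum_{i=1}^N\big\langle(\psi(t)-\psi(t^i))^2\big\rangle_t .
$$

Take $\psi(t)=\sqrt{p(y|t)}$ and sum over $y$. The left-hand side becomes the mutual information $I$ between the teacher and the answers, so (27) gives

$$
I\le\frac{49\,T}{2N}.\tag{28}
$$

If $t$ and $y$ were independent, Hoeffding's inequality would bound the probability of $\mathcal A$ by $2(T+1)e^{-N/8}$. Applying the data processing inequality to the indicator of $\mathcal A$ then gives

$$
I\ge\Pr(\mathcal A)\Big[\frac N8-\log(2T+2)\Big]-\log2 .
$$

Combining this with (28) proves the following, the case $T>N^2$ being trivial.

**Theorem 2.** *Let $N$ be odd and sufficiently large, and let the teacher be uniformly distributed. Any learner which sees only the errors of pupils of its choice, on at most $T$ patterns each presented once, identifies the teacher with probability at most*

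$$
\frac{200\,T}{N^2}+\frac6N .
$$

Both lower bounds extend to expected cost. A learner with success probability at least $1/2$ still succeeds with probability at least $1/4$ when it is cut off at four times its expected number of patterns. That expectation must therefore be $\Omega(N^2)$ for independent batches and $\Omega(N)$ for shared batches. Both pattern counts in theorem 1 are optimal up to constant factors.

## 9. Conclusion

The number of patterns needed to learn a binary perceptron from training errors has been determined up to a constant factor. It is $\Theta(N^2)$ for the independent batches considered by Rattray and Shapiro, and $\Theta(N)$ when each batch is shared by one generation. A single GA attains both orders, using a schedule which requires no knowledge of the overlap with the teacher. Sharing saves a factor of order $N$ in patterns, and recycling patterns between generations cannot improve the order further.

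These results concern scaling. The constants in the upper bound come from worst-case estimates and are far too large to guide the choice of parameters at practical sizes, and no simulations are reported. The schedule uses many evaluations on small batches, so it economizes on patterns and presentations rather than on evaluations or generations. The lower bound on presentations applies only to independent batches.

It would be of interest to find the best constants, and to see how much of the argument survives with a noisy teacher or a multi-layer network.

## Appendix A. Bounds on the generalization error

Two strings on $N-1$ sites at distance $d$ are both orthogonal to a pattern exactly when two independent sums of fair signs vanish. One sum runs over the $d$ sites where the strings differ, and the other over the remaining $N-1-d$. This is impossible for odd $d$. For even $d$,

$$
\Delta_d=u_{d/2}\,u_{(N-1-d)/2},\qquad u_k=4^{-k}\binom{2k}k ,
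$$

which are the weights of the discrete arcsine law.

Starting from $u_0=1$, induction with $u_{k+1}/u_k=(2k+1)/(2k+2)$ gives

$$
(4k+1)^{-1/2}\le u_k\le(2k+1)^{-1/2}.
$$

The two inductive steps are $(2k+1)^2(4k+5)\ge(2k+2)^2(4k+1)$ and $(2k+1)(2k+3)\le(2k+2)^2$. Since $4k+1\le2(2k+1)$, the bounds on $\Delta_d$ in (3) follow.

For $1\le d\le N/2$, put $K=\lceil d/2\rceil$. Then (2) gives

$$
\epsilon_d\le\sqrt{\frac2N}\sum_{k=0}^{K-1}\frac1{\sqrt{2k+1}}\le\sqrt{\frac{2(2K-1)}N}\le\sqrt{\frac{2d}N},
$$

where we used $(2k+1)^{-1/2}\le\sqrt{2k+1}-\sqrt{2k-1}$ for $k\ge1$. For $d=0$ and $d>N/2$ the bound is immediate.

## Appendix B. Roulette-wheel selection

In the selection step modelled in [1], a fixed number $Q$ of offspring is sampled and given weights $F_\alpha=e^{-\beta E_\alpha}\in(0,1]$, with total $S$. Crossover then copies each allele from member $\alpha$ with probability $F_\alpha/S$, and mutation follows. We keep the schedule for $M$, $\beta$, $H$ and $p=p_{\rm m}$, and output the most probable allele at each site.

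Section 5 is unchanged, with $Z_\pm$ and $Z$ read as mean weights. Only (21) needs a new proof. We condition on the batch if it is shared.

Let $A$ and $B$ be the total weights of the members with the correct and the wrong allele at site $i$, so that $S=A+B$. Then

$$
V_i'=\frac{(1-p)B+pA}{(1-p)A+pB}=\frac1{1-p}\Big(p+\frac B{A+pS/(1-2p)}\Big).
$$

If $S\ge1/p$, the last denominator is at least $A+1$. In every case $1+V_i'\le1/p$.

Let $A^\circ$ be the contribution to $A$ from all members except the first. By exchangeability and independence,

$$
\Big\langle\frac B{A+1}\Big\rangle=Q(1-x_i)Z_-\Big\langle\frac1{A^\circ+1}\Big\rangle,
$$

while, because $F_1\le1$,

$$
1\ge\Pr(A>0)=Q\Big\langle\frac{F_1\mathbf 1\{w_i^1=1\}}{A^\circ+F_1}\Big\rangle\ge Q\,x_iZ_+\Big\langle\frac1{A^\circ+1}\Big\rangle .
$$

Thus $\langle B/(A+1)\rangle\le\rho V_i$. After averaging over the batch, (21) holds with an additional term $p^{-1}\Pr(S<1/p)$.

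If $QZ\ge2/p$, the Chernoff bound gives

$$
\Pr(S<1/p\mid Z)\le e^{-QZ/8}\le e^{-N/4}.
$$

For independent batches $Z\ge1/2$ by (16), so $Q=4/p$ is sufficient. For shared batches, fix any $\eta>0$ and take $Q=\lceil2N^\eta/p\rceil$. Equation (16) with $k=4/\eta$ gives $\Pr(Z<N^{-\eta})=O(N^{-4})$.

There are $N$ sites and $O(N)$ generations, with $1/p=O(N^{9/8})$ and $H'\ge1/2$. The additional terms therefore contribute $o(1)$ in total to (25), and the probability of success is at least $5/8-o(1)$. By (24), roulette-wheel selection uses $O(N^2)$ patterns with independent batches. With shared batches it uses $O(N)$ patterns and $O(N^{2+\eta})$ presentations.
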